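# The De Giorgi identity without radial differentiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mielke and Rossi proved the discrete energy–dissipation identity for variational interpolants in reflexive Banach spaces when the dissipation potential is radially differentiable and has open domain. Without radial differentiability they obtained an inequality for at least one interpolant. We show that, under their standing hypothesis alone, every interpolant satisfies the identity with a suitable measurable selection of Euler–Lagrange forces. We also prove a De Giorgi lemma for potentials with arbitrary domain, a case they left open.

Finally, we determine the dimensions in which their other form of the identity, with the conditioned slope, always holds. It always holds in dimension at most two and can fail in dimension three. For semiconvex energies it always holds in dimension at most three and can fail in dimension four.

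## 1. Introduction

### 1.1 Setting

We assume throughout:

**(H)** $X$ is a reflexive Banach space. The energy $E:X\to(-\infty,\infty]$ is bounded below and sequentially weakly lower semicontinuous, and $E(u^\circ)<\infty$. The dissipation potential $R:X\to[0,\infty]$ is convex and lower semicontinuous, $R(0)=0$, and $R(v)/\|v\|\to\infty$ as $\|v\|\to\infty$.

We write $\partial$ for the Fréchet subdifferential and $R^*$ for the convex conjugate. Some results also use the following closedness condition.

**(Cl)** If $u_n\to u$ in norm, $E(u_n)\to E(u)<\infty$, $\xi_n\in\partial E(u_n)$ and $\xi_n\rightharpoonup\xi$, then $\xi\in\partial E(u)$.

For $\sigma>0$ put
$$
\Phi_\sigma(u)=E(u)+\sigma R\Big(\frac{u-u^\circ}{\sigma}\Big),\qquad \phi(\sigma)=\min\Phi_\sigma,\qquad J_\sigma=\operatorname{Argmin}\Phi_\sigma .
$$
An *interpolant* is a strongly measurable map $\sigma\mapsto u_\sigma\in J_\sigma$. The function $\phi$ is nonincreasing. Hence the set $D$ of $\sigma>0$ at which it has a finite derivative has full measure.

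For $u\in J_\sigma$, the set of *Euler–Lagrange forces* is
$$
\mathcal F(\sigma,u)=\Big\{\xi\in\partial E(u):\ -\xi\in\partial R\Big(\frac{u-u^\circ}{\sigma}\Big)\Big\}.
$$
A *force selection* is a strongly measurable map $\rho\mapsto\xi_\rho$ with $\xi_\rho\in\mathcal F(\rho,u_\rho)$ for a.e. $\rho$. The *slope* and the *conditioned slope* of [MR] are
$$
\mathcal S(u)=\inf_{\xi\in\partial E(u)}R^*(-\xi),\qquad \mathcal C(\sigma,u)=\inf_{\xi\in\mathcal F(\sigma,u)}R^*(-\xi).
$$

The De Giorgi identity has two forms:
$$
\Phi_\sigma(u_\sigma)+\int_0^\sigma R^*(-\xi_\rho)\,d\rho=E(u^\circ), \tag{1}
$$
$$
\Phi_\sigma(u_\sigma)+\int_0^\sigma \mathcal C(\rho,u_\rho)\,d\rho=E(u^\circ). \tag{2}
$$
The *improved estimate* is (2) with "$\le$". The weaker *simple estimate* has $\mathcal S(u_\rho)$ in place of $\mathcal C(\rho,u_\rho)$.

A function $G$ is *$\kappa$-convex* if, for all $x,y$ and $\theta\in(0,1)$,
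$$
G((1-\theta)x+\theta y)\le(1-\theta)G(x)+\theta G(y)-\tfrac\kappa2\theta(1-\theta)\|x-y\|^2.
$$
It is *semiconvex* if this holds for some $\kappa\in\mathbb R$. A $\kappa$-convex function satisfies $G(y)\ge G(x)+\langle\zeta,y-x\rangle+\frac\kappa2\|y-x\|^2$ for $\zeta\in\partial G(x)$.

### 1.2 Previous results

De Giorgi's lemma in metric spaces appears in [A, AGS]. Mielke, Rossi and Savaré [MRS, Lemma 6.1] proved the Banach-space inequality for *radially differentiable* $R$. This means that $R^*$ is constant on each set $\partial R(v)$.

The best results known to me are those of Mielke and Rossi [MR]. Their standing hypothesis, which we call **(MR)**, consists of (H), openness of $\operatorname{dom}R$, and weak–weak closedness of $\partial E$ on energy sublevels. The last condition implies (Cl). Under (MR) they prove the following.

* If $R$ is radially differentiable, every interpolant satisfies (2). Under a further closedness hypothesis it also satisfies (1) [MR, §4.1].
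* For general $R$, at least one interpolant satisfies the simple estimate. The improved estimate needs one further hypothesis, and (1) with "$\le$" needs two [MR, §4.3].
* Equality holds along piecewise absolutely continuous interpolants that satisfy a chain rule [MR, §4.5].

They leave open whether every interpolant satisfies the estimates (§4.3), and how to treat domains that are not open, as in unidirectional models (§3.1). They also conjecture that the identity holds more generally than they prove (§4.5).

For the time-continuous problem, Bacho [Bac] removed radial differentiability from the existence theory by regularizing $R$. Pinzi, Riva and Savaré [PRS] proved existence for potentials with $0\in\operatorname{int}\operatorname{dom}R$, by a method that avoids time discretization.

### 1.3 New results

**Theorem A (the identity).** *Assume (H) and (Cl). Assume also that $\operatorname{dom}R$ is open, or that $E$ is finite and locally Lipschitz. Then every interpolant has a force selection with*
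$$
R^*(-\xi_\rho)=-\phi'(\rho)\quad\text{for a.e. }\rho>0, \tag{3}
$$
*and this selection satisfies (1) for all $\sigma>0$. In particular, every interpolant satisfies the improved and the simple estimate.*

Theorem A applies under (MR) with no additional hypothesis.

For arbitrary domains, forces need not exist and even the simple estimate can fail (Example 1 in Section 7). We therefore use the relaxed slope
$$
\overline{\mathcal S}(u)=\sup_{\varepsilon>0}\ \inf\{\mathcal S(w):\ \|w-u\|+|E(w)-E(u)|<\varepsilon\}.
$$
This is the largest minorant of $\mathcal S$ that is lower semicontinuous along norm-convergent sequences with converging energies.

**Theorem B (arbitrary domains).** *Assume only (H).*

*(a) Let $\sigma\in D$, $u\in J_\sigma$ and $v=(u-u^\circ)/\sigma$. There are $u_n\to u$ and $\xi_n\in\partial E(u_n)$ such that*
$$
E(u_n)\to E(u),\qquad R^*(-\xi_n)\to-\phi'(\sigma),\qquad R(v)+R^*(-\xi_n)+\langle\xi_n,v\rangle\to0. \tag{4}
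$$

*(b) Every interpolant satisfies*
$$
\Phi_\sigma(u_\sigma)+\int_0^\sigma\overline{\mathcal S}(u_\rho)\,d\rho\le E(u^\circ)\quad\text{for all }\sigma>0.
$$

*(c) Suppose that (Cl) holds and $0\in\operatorname{int}\operatorname{dom}R$. Then every interpolant has a force selection satisfying (3). The improved estimate holds, and (1) holds with "$\le$". If $E$ is semiconvex, (1) holds with equality.*

The force in (3) need not minimize $R^*(-\,\cdot\,)$ on $\mathcal F$, so (2) is a separate question.

**Theorem C (the conditioned slope).** *Under the assumptions of Theorem A, an interpolant satisfies (2) for all $\sigma>0$ in each of the following cases:*

1. *$\dim X\le2$;*
2. *$\dim X\le3$ and $E$ is semiconvex;*
3. *$E$ is convex, or $\partial E$ is at most single-valued;*
4. *the range of the interpolant is a countable union of sets of finite one-dimensional Hausdorff measure (for example, the interpolant has locally bounded variation).*

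*If $E$ is $(-\Lambda)$-convex and $R$ is $\mu$-convex, with $\Lambda,\mu>0$, then (2) holds for $\sigma\le\mu/\Lambda$ in any dimension. In all these situations, every force selection satisfies (1).*

Cases 1 and 2 are sharp.

**Theorem D (counterexample).** *On every reflexive space of dimension at least $3$, finite or infinite, there are $E,R,u^\circ$ satisfying (MR) such that (2) fails for every interpolant and every $\sigma>0$. Here $R$ is finite and continuous, and $E$ is the maximum of two $C^1$ functions. If the dimension is at least $4$, then $E$ can be taken semiconvex and the maximum of two $C^2$ functions.*

The idea behind Theorems A and B is as follows. For $\sigma\in D$ and $u\in J_\sigma$, the pair $(\sigma,u)$ minimizes $(s,w)\mapsto\Phi_s(w)-\phi(s)$. A multiplier rule in both variables gives the Euler–Lagrange equation and (3) together. Theorems C and D show that (2) is a property of Morse–Sard type.

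In the proofs we translate so that $u^\circ=0$.

## 2. The value function

For $s>0$ let
$$
P(s,w)=sR(w/s)=\sup_{\eta\in X^*}\big(\langle\eta,w\rangle-sR^*(\eta)\big).
$$
By superlinearity, for every $M\ge0$ there is $c_M\ge0$ with $R\ge M\|\cdot\|-c_M$. Hence $0\le R^*<\infty$, and
$$
P(s,w)\ge M\|w\|-sc_M. \tag{5}
$$
The function $P$ is jointly convex, jointly weakly lower semicontinuous, and nonincreasing in $s$. So $J_\sigma\neq\emptyset$ by the direct method. With $\phi(0):=E(0)$, the function $\phi$ is bounded and nonincreasing on $[0,\infty)$.

**Lemma 1.** *For all $\sigma>0$,*
$$
\phi(\sigma)+\int_0^\sigma(-\phi'(\rho))\,d\rho\le E(0). \tag{6}
$$
*Equality holds if $\operatorname{dom}R$ is open or a cone. It also holds if $E$ is locally Lipschitz or semiconvex.*

*Proof.* Inequality (6) holds for every nonincreasing function. For equality we show that $\phi$ is absolutely continuous on compact subintervals of $[0,\infty)$.

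First, $\phi$ is right-continuous. Let $s_n\downarrow\sigma\ge0$ and $w_n\in J_{s_n}$. By (5),
$$
M\|w_n\|\le E(0)-\inf E+s_nc_M\quad\text{for all }M.
$$
If $\sigma=0$, then $w_n\to0$, so $\lim\phi(s_n)\ge\liminf E(w_n)\ge E(0)$. If $\sigma>0$, a subsequence converges weakly to some $w$, and $\lim\phi(s_n)\ge\Phi_\sigma(w)\ge\phi(\sigma)$.

Next we claim that for every $\sigma>0$ there is $L_\sigma<\infty$ with
$$
0\le\phi(s)-\phi(\sigma)\le L_\sigma(\sigma-s)\qquad(0\le s\le\sigma). \tag{7}
$$
Since $\phi$ is bounded, it suffices to consider $s$ near $\sigma$. Take $u=\sigma v\in J_\sigma$.

If $\operatorname{dom}R$ is open or a cone, the convex function $P(\cdot,u)$ is finite near $\sigma$, hence Lipschitz near $\sigma$. Then (7) follows from $\phi(s)-\phi(\sigma)\le P(s,u)-P(\sigma,u)$.

In the other two cases we use
$$
\phi(s)-\phi(\sigma)\le\Phi_s(sv)-\Phi_\sigma(u)\le E(sv)-E(u).
$$
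This gives (7) when $E$ is locally Lipschitz. When $E$ is $(-\Lambda)$-convex with $\Lambda\ge0$, the right side is at most $(1-s/\sigma)\big(E(0)-E(u)+\frac\Lambda2\|u\|^2\big)$, and (7) follows again.

By (7), $\phi$ is left-continuous, and it is $n$-Lipschitz on $\{\sigma:L_\sigma\le n\}$. These sets cover $(0,\infty)$, so $\phi$ maps null sets to null sets. A continuous monotone function with this property is absolutely continuous, by the Banach–Zarecki theorem. ∎

## 3. The multiplier rule

By Troyanski's renorming theorem [T], the reflexive space $X$ has an equivalent norm $|\cdot|$ such that $N=\frac12|\cdot|^2$ is Fréchet differentiable and the dual norm $|\cdot|_*$ is strictly convex.

The next lemma is a relative of the Clarke–Ledyaev mean value inequality [CL]. We prove it by the penalization method familiar from approximate sum rules. It needs no condition on the domains.

**Lemma 2.** *Let $F:X\to(-\infty,\infty]$ be bounded below and sequentially weakly lower semicontinuous, with $F(0)<\infty$. Let $Q:X\to(-\infty,\infty]$ be convex and lower semicontinuous, with $Q(0)=0$. Assume that for each $M\ge0$ there is $d_M\ge0$ with $Q\ge M\|\cdot\|-d_M$, and that*
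$$
F(z)+Q(z)\ge F(0)\quad\text{for all }z.
$$
*Then for every $\varepsilon>0$ there are $z\in X$ and $\xi\in\partial F(z)$ with*
$$
\|z\|\le\varepsilon,\qquad |F(z)-F(0)|\le\varepsilon,\qquad Q^*(-\xi)\le\varepsilon.
$$

*Proof.* Fix $\tau\in(0,\frac12]$. For $k\in\mathbb N$ consider, on $[\tau,2\tau]\times X\times X$,
$$
H_k(\lambda,y,z)=F(z)+\lambda Q(y)+kN(z-\lambda y)+\varepsilon\lambda .
$$
This function is coercive and sequentially weakly lower semicontinuous. It has a minimizer $(\lambda_k,y_k,z_k)$, and
$$
H_k(\lambda_k,y_k,z_k)\le H_k(\tau,0,0)=F(0)+\varepsilon\tau. \tag{8}
$$
Hence $(y_k)$ is bounded and $z_k-\lambda_ky_k\to0$. Along a subsequence, $\lambda_k\to\lambda$, $y_k\rightharpoonup y$ and $z_k\rightharpoonup\lambda y$.

Since $\lambda\le1$ and $Q(0)=0$, convexity gives $\lambda Q(y)\ge Q(\lambda y)$. Passing to the limit in (8), we get
$$
F(0)+\varepsilon\tau\ge F(\lambda y)+Q(\lambda y)+\varepsilon\lambda\ge F(0)+\varepsilon\lambda .
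$$
So $\lambda=\tau$. We can therefore fix $k=k(\tau)$ with $\lambda_k<2\tau$ and $\|z_k-\lambda_ky_k\|\le\tau$.

Put $\eta=kN'(z_k-\lambda_ky_k)$. Minimality with respect to $z$ gives $-\eta\in\partial F(z_k)$. Minimality with respect to $y$ gives $\eta\in\partial Q(y_k)$. Since $\lambda_k<2\tau$, the derivative with respect to $\lambda$ is nonnegative:
$$
Q(y_k)-\langle\eta,y_k\rangle+\varepsilon\ge0.
$$
By Fenchel's equality, this says $Q^*(\eta)\le\varepsilon$.

It remains to locate $z_k$. By (8), $F(z_k)+\lambda_kQ(y_k)\le F(0)$. Thus, for every $M>0$,
$$
F(z_k)\le F(0)+2\tau d_0,\qquad \|z_k\|\le\tau+\frac{F(0)-\inf F+2\tau d_M}{M}.
$$
So $z_{k(\tau)}\to0$ as $\tau\to0$. By lower semicontinuity, also $F(z_{k(\tau)})\to F(0)$. Take $\tau$ small, $z=z_k$ and $\xi=-\eta$. ∎

**Proof of Theorem B(a).** Let $a=\phi'(\sigma)$ and $\varepsilon>0$. Choose $0<\delta<\min\{1,\sigma\}$ such that
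$$
\phi(\sigma+t)-at+\varepsilon|t|\ge\phi(\sigma)\qquad(|t|\le\delta).
$$
Define
$$
F(z)=E(u+z),\qquad Q(z)=\min_{|t|\le\delta}\big\{P(\sigma+t,u+z)-at+\varepsilon|t|\big\}-P(\sigma,u).
$$
Here we minimize a jointly convex, lower semicontinuous function over a compact interval. So $Q$ is convex and lower semicontinuous. By (5) it has the growth required in Lemma 2.

For all $z$,
$$
F(z)+Q(z)\ge\inf_{|t|\le\delta}\{\phi(\sigma+t)-at+\varepsilon|t|\}-P(\sigma,u)\ge\phi(\sigma)-P(\sigma,u)=F(0).
$$
In particular $Q(0)\ge0$. The choice $t=0$ then shows $Q(0)=0$.

The conjugate of $P(s,\cdot)$ is $sR^*$. Therefore
$$
\begin{aligned}
Q^*(\eta)&=\sup_{|t|\le\delta}\big\{(\sigma+t)R^*(\eta)-\langle\eta,u\rangle+at-\varepsilon|t|\big\}+\sigma R(v)\\
&=\sigma\big[R(v)+R^*(\eta)-\langle\eta,v\rangle\big]+\delta\big(|R^*(\eta)+a|-\varepsilon\big)^+ .
\end{aligned}
$$
Both terms are nonnegative. Lemma 2, with tolerance $\varepsilon\delta$, gives $w\in X$ and $\xi\in\partial E(w)$ with $\|w-u\|\le\varepsilon$, $|E(w)-E(u)|\le\varepsilon$, and
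$$
0\le R(v)+R^*(-\xi)+\langle\xi,v\rangle\le\varepsilon,\qquad |R^*(-\xi)+a|\le2\varepsilon .
$$
Now take $\varepsilon=1/n$. ∎

**Proposition 3.** *Assume (Cl). Assume also that $0\in\operatorname{int}\operatorname{dom}R$ or that $E$ is locally Lipschitz. Then for every $\sigma\in D$ and every $u\in J_\sigma$ there is $\xi\in\mathcal F(\sigma,u)$ with $R^*(-\xi)=-\phi'(\sigma)$.*

*Proof.* Take $u_n,\xi_n$ as in (4). The sequence $(\xi_n)$ is bounded. This is clear if $E$ is locally Lipschitz. If $0\in\operatorname{int}\operatorname{dom}R$, then $R\le c$ on a ball of some radius $r>0$ about $0$. Hence $R^*\ge r\|\cdot\|-c$, and boundedness follows from (4).

Pass to a subsequence with $\xi_n\rightharpoonup\xi$. By (Cl), $\xi\in\partial E(u)$. By (4), $-\langle\xi,v\rangle-R(v)=-\phi'(\sigma)$. Consequently
$$
-\phi'(\sigma)=\langle-\xi,v\rangle-R(v)\le R^*(-\xi)\le\liminf_n R^*(-\xi_n)=-\phi'(\sigma).
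$$
Equality holds throughout. In particular $-\xi\in\partial R(v)$. ∎

## 4. Proof of Theorems A, B(b) and B(c)

Fix an interpolant and put $v_\rho=u_\rho/\rho$. Call a compact set $K\subset D$ *good* if $u_\rho$, $E(u_\rho)$, $R(v_\rho)$ and $\phi'(\rho)$ are continuous functions of $\rho\in K$. By Lusin's theorem, countably many good sets cover almost all of $(0,\infty)$.

The function $\rho\mapsto\overline{\mathcal S}(u_\rho)$ is lower semicontinuous on each good set, so it is measurable. By Theorem B(a), $\overline{\mathcal S}(u_\rho)\le-\phi'(\rho)$ on $D$. With (6), this proves B(b).

From now on assume the hypotheses of Proposition 3. Let $\rho_n\to\rho$ in a good set, and let $\zeta_n\in\mathcal F(\rho_n,u_{\rho_n})$ with $\zeta_n\rightharpoonup\zeta$. Then
$$
\zeta\in\mathcal F(\rho,u_\rho)\qquad\text{and}\qquad R^*(-\zeta_n)\to R^*(-\zeta). \tag{9}
$$
The first assertion follows from (Cl) and the strong–weak closedness of $\partial R$. The second follows from $R^*(-\zeta_n)=-\langle\zeta_n,v_{\rho_n}\rangle-R(v_{\rho_n})$.

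Restrict the infimum defining $\mathcal C(\rho,u_\rho)$ to $\|\xi\|\le L$. By (9), the result is lower semicontinuous on each good set. Taking the infimum over $L\in\mathbb N$ shows that $\mathcal C(\rho,u_\rho)$ is measurable. The same argument, with (Cl) and weak lower semicontinuity of $R^*$, applies to $\mathcal S(u_\rho)$.

For $\rho\in D$ let
$$
\mathcal M(\rho)=\{\xi\in\mathcal F(\rho,u_\rho):R^*(-\xi)=-\phi'(\rho)\}.
$$
This set is nonempty by Proposition 3 and closed by (9). It is convex, because Fréchet subdifferentials are convex and $R^*$ is affine on $\partial R(v_\rho)$. Let $\xi_\rho$ be its unique element of least norm $|\cdot|_*$.

By (9), $\rho\mapsto|\xi_\rho|_*$ is lower semicontinuous on each good set. Applying Lusin's theorem again, we may assume it is continuous on each set of our countable family.

Let $\rho_n\to\rho$ in such a set. Then $(\xi_{\rho_n})$ is bounded. Each weak subsequential limit lies in $\mathcal M(\rho)$ and has norm at most $|\xi_\rho|_*$, so it equals $\xi_\rho$. Thus $\rho\mapsto\xi_\rho$ is weakly continuous on the set. It is therefore separably valued there, and strongly measurable by Pettis' theorem.

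We have constructed a force selection satisfying (3). Moreover,
$$
\mathcal S(u_\rho)\le\mathcal C(\rho,u_\rho)\le R^*(-\xi_\rho)=-\phi'(\rho)\qquad(\rho\in D). \tag{10}
$$
Theorems A and B(c) now follow from Lemma 1. ∎

## 5. Proof of Theorem C

### 5.1 Two measure-theoretic lemmas

We write $\mathcal H^d$ for Hausdorff measure defined by the sums $\sum(\operatorname{diam})^d$, and $\mathcal L$ for Lebesgue outer measure on $\mathbb R$.

Both lemmas below are of classical type. Lemma 4(b) is a density argument as in Bates's refinement of Sard's theorem [Bat]. For convex functions, Lemma 5 is contained in [AAC].

**Lemma 4.** *(a) Let $A$ be a metric space with $\mathcal H^d(A)<\infty$, and let $T:A\to\mathbb R$. Suppose that for each $\varepsilon>0$ the set $A$ is an increasing union of sets $A_k$ such that*
$$
|T(x)-T(y)|\le\varepsilon\operatorname{dist}(x,y)^d\quad\text{whenever }x,y\in A_k,\ \operatorname{dist}(x,y)\le1/k .
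$$
*Then $\mathcal L(T(A))=0$.*

*(b) Let $A\subset\mathbb R^2$ be bounded, and let $T:A\to\mathbb R$ satisfy $|T(x)-T(y)|\le L|x-y|^2$. Then $\mathcal L(T(A))=0$.*

*Proof.* (a) Covering $A_k$ by subsets of diameter at most $1/k$ gives $\mathcal L(T(A_k))\le\varepsilon\mathcal H^d(A)$. Lebesgue outer measure is continuous along increasing unions. Let $k\to\infty$ and then $\varepsilon\to0$.

(b) Extend $T$ by continuity, so that we may assume $A$ is compact. Let $A'\subset A$ be its set of Lebesgue density points. By covering, $\mathcal L(T(A\setminus A'))\le L\,\mathcal H^2(A\setminus A')=0$.

Fix $n\in\mathbb N$ and $x\in A'$. Let $y\in A$ with $r=|y-x|>0$ small enough, depending only on $x$ and $n$. Then each disc of radius $r/n$ centred at $x+\frac in(y-x)$, $0<i<n$, meets $A$. So $x$ and $y$ are joined by a chain in $A$ with $n$ steps of length at most $3r/n$. This gives $|T(x)-T(y)|\le9Lr^2/n$. Now apply (a) to $A'$ with $d=2$. ∎

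**Lemma 5.** *For $E:\mathbb R^n\to(-\infty,\infty]$, let $\Sigma$ be the set of points at which $\partial E$ has at least two elements. Then $\Sigma$ is a countable union of sets, each bi-Lipschitz equivalent to a bounded subset of $\mathbb R^{n-1}$.*

*Proof.* Let $u\in\Sigma$, and approximate two distinct subgradients by rational vectors. We obtain $p\ne p'$ in $\mathbb Q^n$ and $k\in\mathbb N$ with
$$
E(u+h)-E(u)\ge\max\{p\cdot h,\,p'\cdot h\}-\tfrac14|p-p'|\,|h|\qquad(|h|\le1/k).
$$
Split the set of points satisfying this for a given $(p,p',k)$ into countably many pieces of diameter at most $1/k$. If $u$ and $u+h$ lie in one piece, adding their two inequalities gives
$$
|(p-p')\cdot h|\le\tfrac12|p-p'|\,|h|.
$$
So the orthogonal projection onto $(p-p')^\perp$ is bi-Lipschitz on that piece. ∎

### 5.2 Exceptional times

Call $\sigma\in D$ *exceptional*, with *witness* $(w_\sigma,\zeta_\sigma)$, if
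$$
w_\sigma\in J_\sigma,\qquad\zeta_\sigma\in\mathcal F(\sigma,w_\sigma),\qquad a_\sigma:=-R^*(-\zeta_\sigma)\ne\phi'(\sigma).
$$
Let $B$ be the set of exceptional times that have a witness with $w_\sigma=u_\sigma$, and fix such a witness for each $\sigma\in B$. By Proposition 3 and Lemma 1, it suffices to show that $B$ is null in the relevant time interval.

By Proposition 3, $\partial E(w_\sigma)$ has at least two elements for every $\sigma\in B$. This settles the case where $\partial E$ is at most single-valued.

Let $R$ be $\mu$-convex, where $\mu=0$ is always allowed. Put $v=w_\sigma/\sigma$, so that $a_\sigma=R(v)+\langle\zeta_\sigma,v\rangle$. For $s>0$ and $w\in J_s$, the subgradient inequality gives
$$
sR(w/s)\ge sR(v)-\langle\zeta_\sigma,w-sv\rangle+\frac{\mu}{2s}\|w-sv\|^2 .
$$
Adding $E(w)$ and rearranging, we obtain
$$
\phi(s)-\phi(\sigma)-a_\sigma(s-\sigma)\ \ge\ \Delta_\sigma(w)+\frac\mu{2s}\|w-sv\|^2, \tag{11}
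$$
where
$$
\Delta_\sigma(w)=E(w)-E(w_\sigma)-\langle\zeta_\sigma,w-w_\sigma\rangle .
$$

**The convex cases.** If $E$ is convex, the right side of (11) is nonnegative. This forces $a_\sigma=\phi'(\sigma)$, so $B=\emptyset$.

Now let $E$ be $(-\Lambda)$-convex and $\sigma<\mu/\Lambda$. With $r=\|w-sv\|$, the right side of (11) is at least
$$
\frac\mu{2s}r^2-\frac\Lambda2\big(r+|s-\sigma|\,\|v\|\big)^2\ \ge\ -C(s-\sigma)^2
$$
for $s$ near $\sigma$, where $C$ does not depend on $r$ or $s$. Again $a_\sigma=\phi'(\sigma)$. So $B\cap(0,\mu/\Lambda)=\emptyset$.

**A reduction for cases 1, 2 and 4.** We can write $B$ as a countable union of sets $B'$, each with a fixed sign $\pm$ and a constant $c>0$, such that for all $\sigma,s\in B'$,
$$
\pm\big(a_\sigma-\phi'(\sigma)\big)\ge2c,\qquad|\phi(s)-\phi(\sigma)-\phi'(\sigma)(s-\sigma)|\le c|s-\sigma|.
$$
To do so, first sort the points by the sign and by a rational $c$. Then sort them by a radius $1/l$ within which the second inequality holds. Finally intersect with intervals of length $1/l$.

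Given two distinct points of $B'$, name them $\sigma,s$ so that $\pm(s-\sigma)>0$. The left side of (11) is then at most $-c|s-\sigma|$. Hence
$$
c\,|s-\sigma|\le-\Delta_\sigma(w_s). \tag{12}
$$
In particular $\sigma\mapsto w_\sigma$ is injective on $B'$. Let $A$ be its image and $T:A\to B'$ its inverse. We must show $\mathcal L(T(A))=0$, and for this we may split $A$ into countably many pieces.

**Cases 1 and 4.** We may assume $\mathcal H^1(A)<\infty$. In case 4 this is the hypothesis. In case 1 it follows from Lemma 5, since $A\subset\Sigma$.

Given $\varepsilon>0$, let $A_k$ consist of those $w_\sigma\in A$ for which
$$
\Delta_\sigma(w)\ge-c\varepsilon\|w-w_\sigma\|\quad\text{whenever }\|w-w_\sigma\|\le1/k.
$$
These sets increase to $A$, because $\zeta_\sigma\in\partial E(w_\sigma)$. By (12), Lemma 4(a) applies with $d=1$.

**Case 2.** By case 1 we may take $\dim X=3$. Semiconvexity and (12) give $|T(w)-T(w')|\le L\|w-w'\|^2$ on $A$ for some $L$. By Lemma 5 we may assume that $A$ is bi-Lipschitz equivalent to a bounded subset of $\mathbb R^2$. Lemma 4(b) completes the proof. ∎

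## 6. Proof of Theorem D

We use a function whose critical values fill an interval. Such functions go back to Whitney [W]. The construction by sums of Cantor sets follows an idea of Grinberg [G].

**Lemma 6.** *Let $m\in\{2,3\}$. There are a compact set $K\subset[0,1]^m$ and a function $f\in C^{m-1}(\mathbb R^m)$, bounded together with its derivatives up to order $m-1$, such that $\nabla f=0$ on $K$ and $f(K)=[1,2]$.*

*Proof.* Let $Z\subset[0,1]$ be the Cantor set obtained by repeatedly removing middle fifths. Its gaps of generation $j$ have length $\ell_j=\frac15(\frac25)^{j-1}$. Put $b=2^m$ and
$$
Z'=\Big\{\sum_{j\ge1}e_jb^{-j}:e_j\in\{0,1\}\Big\}.
$$
This is a null Cantor set. Its gaps correspond to those of $Z$, preserving order and generation. Those of generation $j$ have length $\gamma_j\le b^{-j}$.

Fix a nonnegative bump function in $C_c^\infty(0,1)$ with integral $1$. Let $h_j$ consist of a rescaled copy of it, with integral $\gamma_j$, in each gap of $Z$ of generation $j$. Then
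$$
\|h_j\|_{C^{m-2}}\le C\,b^{-j}\ell_j^{-(m-1)}\le C'\big(2^{-m}(5/2)^{m-1}\big)^j.
$$
The ratio is $5/8$ for $m=2$ and $25/32$ for $m=3$. Thus $h=\sum_jh_j$ is of class $C^{m-2}$. It vanishes on $Z$ and outside $[0,1]$.

Let $g(t)=\int_0^th$. Since $Z'$ is null, each of its points equals the total length of the gaps of $Z'$ to its left. Hence $g(Z)=Z'$. Put
$$
K=Z^m,\qquad f(y)=1+\sum_{i=1}^m2^{i-1}g(y_i).
$$
Then $\nabla f=0$ on $K$. Writing each base-$b$ digit in binary shows that $f(K)=[1,2]$. ∎

**The system.** Let $X=\mathbb R\times\mathbb R^m$, write $u=(x,y)$, and take $u^\circ=0$. Put
$$
\psi(r)=\max\{\tfrac12r^2,\ 2r^2-\tfrac32\},\qquad R(v)=\psi(\|v\|_\infty).
$$
The function $\psi$ is the one used in the example of [MR, §4.1]. It satisfies $\partial\psi(1)=[1,4]$.

Choose $\chi\in C^\infty(\mathbb R;[0,1])$ with $\{\chi>0\}=(1,2)$. Choose $q\in C^\infty(\mathbb R^m;[0,1])$ with zero set exactly $K$ and with $q=1$ outside a ball. Define
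$$
\begin{aligned}
E_1(x,y)&=\tfrac12(x-3)^2+\sum_{k\ge1}8^{-k}\chi(2^kx)\,q(2^ky),\\
E_2(x,y)&=\sum_{k\ge1}8^{-k}\chi(2^kx)\,\big(2^kx-f(2^ky)\big),\\
E&=E_1+|E_2|=\max\{E_1+E_2,\ E_1-E_2\}.
\end{aligned}
$$
The $k$-th terms and their derivatives up to order $m-1\le2$ are uniformly $O(2^{-k})$. So $E_1,E_2\in C^{m-1}$. For $m=3$ their Hessians are bounded, so $E$ is semiconvex.

In both cases $E\ge0$, and
$$
\partial E(u)=\nabla E_1(u)+\operatorname{Sign}(E_2(u))\,\nabla E_2(u),\qquad\operatorname{Sign}(0)=[-1,1].
$$
This multifunction has closed graph. Thus (MR) holds.

**The minimizers.** Let $k\ge1$ and $\sigma\in(2^{-k},2^{1-k})$. Such $\sigma$ make up almost all of $(0,1)$. We have
$$
\Phi_\sigma(x,y)\ \ge\ \sigma\psi(x/\sigma)+\tfrac12(x-3)^2\ \ge\ \tfrac\sigma2+\tfrac12(3-\sigma)^2. \tag{13}
$$
Indeed, the middle expression is strictly convex in $x$. It is minimal at $x=\sigma$ because $3-\sigma\in\partial\psi(1)$.

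Near $x=\sigma$, only the $k$-th terms of the two series can be nonzero. Hence equality holds throughout (13) exactly when $\|y\|_\infty\le\sigma$ and
$$
x=\sigma,\qquad2^ky\in K,\qquad f(2^ky)=2^k\sigma. \tag{14}
$$
Condition (14) already implies $\|y\|_\infty\le2^{-k}<\sigma$. It has solutions because $f(K)=[1,2]$. So (14) describes $J_\sigma$, and
$$
\phi(\sigma)=\tfrac\sigma2+\tfrac12(3-\sigma)^2,\qquad-\phi'(\sigma)=\tfrac52-\sigma.
$$

**The forces.** Let $u=(\sigma,y)\in J_\sigma$ and put $\beta(\sigma)=4^{-k}\chi(2^k\sigma)\in(0,\frac14]$. The functions $q$, $\nabla q$ and $\nabla f$ vanish on $K$. So (14) gives
$$
E_2(u)=0,\qquad\nabla E_1(u)=(\sigma-3,0),\qquad\nabla E_2(u)=(\beta(\sigma),0).
$$
Near $v=(1,y/\sigma)$, the potential $R$ equals $\psi$ of the first coordinate. Therefore
$$
-\partial E(u)=[3-\sigma-\beta(\sigma),\ 3-\sigma+\beta(\sigma)]\times\{0\}\ \subset\ [1,4]\times\{0\}=\partial R(v).
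$$
For $\eta\in[1,4]$, Fenchel's equality gives $R^*(\eta,0)=\eta-\frac12$. Hence, for every $u\in J_\sigma$,
$$
\mathcal C(\sigma,u)=\tfrac52-\sigma-\beta(\sigma)=-\phi'(\sigma)-\beta(\sigma).
$$
Combining this with Lemma 1 and (10), every interpolant satisfies
$$
E(0)-\Phi_\sigma(u_\sigma)-\int_0^\sigma\mathcal C(\rho,u_\rho)\,d\rho\ \ge\ \int_0^{\min\{\sigma,1\}}\beta(\rho)\,d\rho>0\qquad(\sigma>0).
$$
This proves the theorem in dimensions $3$ and $4$.

For a larger reflexive space, write it as $\mathbb R^{m+1}\oplus Y$ with $Y$ closed. Use $\widetilde E(u,z)=E(u)$ and $\widetilde R(v,z)=R(v)+\|z\|^2$. Then $\partial\widetilde E(u,z)=\partial E(u)\times\{0\}$, so (MR) still holds. All minimizers have $z=0$, and $\phi$ and $\mathcal C$ are unchanged. ∎

## 7. Domains that are not open

The first two examples show that the extra assumptions in Theorems A and B(c) cannot simply be dropped. The third derives an exact identity for a unidirectional model from Theorem B.

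**Example 1 (the slope must be relaxed).** Let $X=\mathbb R$ and $u^\circ=1$. Let $E(u)=-\sqrt{1-u^2}$ on $[-1,1]$ and $R(v)=v^2/2$ on $[0,\infty)$, both extended by $+\infty$. Then (H) and (Cl) hold, $J_\sigma=\{1\}$, and $\partial E(1)=\emptyset$. So no force exists, and the simple estimate fails because $\mathcal S(1)=\infty$. In contrast, $\overline{\mathcal S}(1)=0$.

**Example 2 (the inequality in B(c) can be strict).** Let $X=\mathbb R$ and $u^\circ=0$. Let $R=0$ on $[-1,1]$ and $R=+\infty$ elsewhere. Let $E=1$ on $(-\infty,1)$ and $E=0$ on $[1,\infty)$. Then (H) and (Cl) hold, and all forces vanish for $\rho\ne1$. Since $\phi(\sigma)=0<E(0)$ for $\sigma\ge1$, no force selection satisfies (1) for these $\sigma$.

**Example 3 (a unidirectional model).** Let $\Omega\subset\mathbb R^d$ be bounded and open, $X=L^2(\Omega)$, $V=H^1_0(\Omega)$ and $u^\circ\in V$. Let $W\in C^1(\mathbb R)$ be bounded below with $W'$ Lipschitz. Put
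$$
E(u)=\int_\Omega\tfrac12|\nabla u|^2+W(u)\,dx\quad\text{on }V,\qquad E=+\infty\quad\text{elsewhere}.
$$
This energy is semiconvex, and it satisfies (H) by Rellich's theorem.

Let $R$ be any potential as in (H). One example is $R(v)=\int_\Omega\psi(v)\,dx$ if $v\le0$ a.e., and $R(v)=+\infty$ otherwise, with $\psi$ as in Section 6. This potential is not radially differentiable, and its domain has empty interior. For $\eta\in V^*$ put
$$
R_V^*(\eta)=\sup_{w\in V}\big(\langle\eta,w\rangle-R(w)\big).
$$
Then every interpolant satisfies
$$
\Phi_\sigma(u_\sigma)+\int_0^\sigma R_V^*\big(\Delta u_\rho-W'(u_\rho)\big)\,d\rho=E(u^\circ)\qquad(\sigma>0).
$$

To prove this, let $\sigma\in D$ and $u\in J_\sigma$, and take $u_n,\xi_n$ from Theorem B(a). On $V$ we have $-\xi_n=\Delta u_n-W'(u_n)$. Since $u_n\to u$ in $L^2$ with bounded energy, $u_n\rightharpoonup u$ in $V$. Hence $-\xi_n\rightharpoonup\eta:=\Delta u-W'(u)$ in $V^*$.

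By (4), $\langle\eta,w\rangle-R(w)\le-\phi'(\sigma)$ for all $w\in V$, with equality for $w=(u-u^\circ)/\sigma$. So $R_V^*(\eta)=-\phi'(\sigma)$, and Lemma 1 gives the identity.
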